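# Ghost condensation as an order parameter for the breakdown of BRST supersymmetry in Yang–Mills theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that ghost–anti-ghost condensation cannot coexist with unbroken BRST and anti-BRST symmetry in the modified Maximal Abelian gauge. The proof uses the infinite lattice. It holds for every compact simple gauge group, every gauge coupling and every positive gauge parameter. We express the condensate exactly through BRST and anti-BRST variations of explicit local operators, which are invariant under the residual Abelian gauge group and contain no diagonal ghosts. A condensed vacuum therefore contains a Nambu–Goldstone fermion. In the Delbourgo–Jarvis and Baulieu–Thierry-Mieg gauge the same identity shows that no infinite-volume vacuum is BRST invariant. In the modified Maximal Abelian gauge with large gauge parameter, we construct invariant vacua without condensate at every gauge coupling. We close with comments on the Gribov problem and the Witten index.

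**Contents**

1. Introduction
2. BRST exactness modulo the anti-ghost equation
3. The Delbourgo–Jarvis and Baulieu–Thierry-Mieg gauge
4. The modified MA gauge
5. Comments on the Gribov problem and the Witten index

## 1 Introduction

Covariant quantization of a gauge theory trades the local gauge symmetry for a global fermionic one, the BRST symmetry [1]. The definition of physical states and the decoupling of the ghosts rest on it [2]. They require that the vacuum be invariant as well as the action, and Fujikawa [3] stressed that this is a dynamical question.

The question is sharpest in gauges with a quartic ghost interaction, such as the Delbourgo–Jarvis and Baulieu–Thierry-Mieg (DJBT) gauge [4] and the modified Maximal Abelian (MA) gauge [5]. In the latter, one-loop calculations predict a condensate $\langle f^{iab}C^a\bar C^b\rangle$ of off-diagonal ghosts [6, 7]. Kondo [8] related this condensate to the BRST variations of the diagonal ghosts and studied an effective potential for $SU(2)$. He concluded that the modified MA gauge avoids BRST breaking by this mechanism, and he left the DJBT gauge undecided.

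Work on the condensed vacuum has generally kept the BRST symmetry. Schaden [6] dispensed with the diagonal ghosts and placed the Goldstone modes of the condensate in a quartet of the remaining *equivariant* BRST symmetry. Dudal et al. [9] noticed that a condensate of ghost number two conflicts with BRST invariance, and proposed to use the vacuum with ghost number zero. Capri et al. [10] constructed a renormalization group invariant potential for that vacuum and used BRST symmetry to control its gauge dependence. Simultaneous breaking of BRST and anti-BRST symmetry has recently been postulated in an effective Lagrangian [11].

The exact results concern finite lattices. There the DJBT partition function vanishes [12, 13], whereas the MA gauge reproduces the unfixed theory [14, 15]. Golterman and Shamir [16] pointed out that the latter theorem need not survive if a symmetry-breaking source is removed after the infinite-volume limit. In this paper we derive identities that do survive this order of limits.

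We use the lattice formulation of [14, 15]. Let $G$ be a compact connected simple Lie group and $H\ne G$ a closed connected subgroup. The DJBT gauge has $H=\{1\}$, and the MA gauge has $H$ a maximal torus. Decompose the Lie algebra as $\mathfrak g=\mathfrak h\oplus\mathfrak m$, orthogonally for an invariant inner product denoted by a dot, and put $n=\dim\mathfrak m$. The fields are links $U_{xy}=U_{yx}^{-1}\in G$ on $\mathbb Z^4$ and $\mathfrak m$-valued fields $C_x,\bar C_x,b_x$. The equivariant BRST transformation is the odd derivation

$$
sU_{xy}=U_{xy}C_y-C_xU_{xy},\qquad sC=-\tfrac12[C,C]_{\mathfrak m},\qquad s\bar C=b,\qquad sb=-[X,\bar C], \tag{1.1}
$$

where $X:=\frac12[C,C]_{\mathfrak h}$. The Jacobi identity gives $sX=0$. The square $s^2$ is the $H$ gauge transformation with parameter $X$, so it vanishes on $H$-invariant operators. On such operators the ordinary BRST transformation of [8] reduces to $s$. A breakdown of $s$ is therefore also a breakdown of the ordinary symmetry.

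The gauge functional is $W=\sum_{\rm links}w(U_{xy})$, where $w$ is smooth and real and $w(hUh')=w(U)$ for $h,h'\in H$. Up to normalization, the standard choices are $w=-\mathrm{Re\,tr}\,U$ for the DJBT gauge and $w=-\sum_iT_i\cdot(UT_iU^{-1})$ for the MA gauge, with $T_i$ an orthonormal basis of $\mathfrak h$. Let $\nabla^a_x$ generate the gauge transformations $U_{xy}\to g_x^{-1}U_{xy}g_y$ at the site $x$ along $\mathfrak m$, and define

$$
F^a_x=\nabla^a_xW,\qquad M^{ab}_{xy}=\tfrac12\big(\nabla^a_x\nabla^b_y+\nabla^b_y\nabla^a_x\big)W .
$$

The gauge fixing and ghost term is

$$
L_x=s\Big\{\bar C_x\cdot\Big(F_x-\frac\xi2B_x\Big)\Big\},\qquad B:=b+\tfrac12[C,\bar C]_{\mathfrak m},\qquad \xi:=\alpha g^2>0 . \tag{1.2}
$$

This is the lattice form of the $OSp(4|2)$ invariant terms of [4, 5], with gauge parameter $\alpha$. From (1.1),

$$
\bar C_x\cdot sF_x+\tfrac12[C_x,\bar C_x]\cdot F_x=\sum_y\bar C_x\cdot M_{xy}C_y,\qquad s(\bar C\cdot B)=B^2-q .
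$$

Here $q=\frac13Q_{\mathfrak h}+\frac1{12}Q_{\mathfrak m}$, and $Q=[C,C]\cdot[\bar C,\bar C]-[C,\bar C]\cdot[C,\bar C]$ with all brackets projected on the indicated subspace (compare eq. (2.31) of [15]). Integrating $B$ along the imaginary direction sets $B=F/\xi$ and leaves

$$
\mathcal L_x=\frac{F_x^2}{2\xi}-\sum_y\bar C_x\cdot M_{xy}C_y+\frac\xi2\,q_x . \tag{1.3}
$$

The total action is $S=S_{YM}+\sum_x\mathcal L_x$, where $S_{YM}$ is the Wilson action at any coupling. After $B$ is eliminated, $s\bar C=F/\xi-\frac12[C,\bar C]_{\mathfrak m}$. The anti-BRST transformation is

$$
\bar sU_{xy}=U_{xy}\bar C_y-\bar C_xU_{xy},\qquad \bar s\bar C=-\tfrac12[\bar C,\bar C]_{\mathfrak m},\qquad \bar sC=-F/\xi-\tfrac12[C,\bar C]_{\mathfrak m}.
$$

We need three properties of this action.

1. $\mathcal L_x$ is $H$ invariant and $s\mathcal L_x=0$. It depends only on the links at $x$ and on the ghosts at $x$ and its neighbours.
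2. The anti-ghost $\bar C_x$ occurs in $\mathcal L_x$ and nowhere else in $S$.
3. $S$ is invariant under $SL(2,\mathbb R)$ acting on the doublet $(C,\bar C)$, because $M$ is symmetric and $Q$ is a singlet. We use the generator $\delta$, with $\delta C=\bar C$ and $\delta\bar C=0$, and the ghost conjugation $\kappa:(C,\bar C)\to(\bar C,-C)$. They satisfy $[\delta,s]=\bar s$ and $\kappa s=\bar s\kappa$.

Next we specify what a vacuum is. Let $\mathcal A$ consist of the $H$ gauge invariant polynomials in finitely many $C_x,\bar C_x$ whose coefficients are smooth functions of finitely many links. For a finite set $\Lambda$ of sites, let $d\mu_\Lambda$ be the Haar measure on the links meeting $\Lambda$ times the Berezin measure on the ghosts and anti-ghosts in $\Lambda$. We call $O\in\mathcal A$ *null*, and write $O\simeq0$, if for some $\Lambda$

$$
\int d\mu_\Lambda\,e^{-S}\,O=0\quad\text{for all values of the remaining fields.} \tag{1.4}
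$$

Only the finitely many terms of $S$ that involve the integration variables matter here. Condition (1.4) persists when $\Lambda$ is enlarged, so the null operators form a linear space. By property 3, this space is preserved by $\delta$ and $\kappa$.

A **vacuum** is a linear functional $\langle\cdot\rangle$ on $\mathcal A$ with $\langle1\rangle=1$ that vanishes on null operators. This is the Gibbs condition, and it expresses the quantum equations of motion. We assume no positivity, clustering or translation invariance. The symmetry $s$ is *unbroken* if $\langle sO\rangle=0$ for all $O\in\mathcal A$, and likewise for $\bar s$.

The usual construction produces such functionals. Take a sequence of growing boxes with any boundary conditions, add a source $J\sum_x\Phi_x$ with even $\Phi_x\in\mathcal A$, and send $J\to0$ after the volume limit or together with it. Suppose that the expectation values converge on $\mathcal A$. For null $O$ we have $\langle O\,e^{J\Phi_\Lambda}\rangle_J=0$, where $\Phi_\Lambda$ collects the source terms involving the integration variables. By the Banach–Steinhaus theorem the functionals are equicontinuous on operators of fixed support. Hence the factor $e^{J\Phi_\Lambda}$ drops out in the limit, and the limit is a vacuum.

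We shall prove the following statements. The first three hold for all $\xi>0$, and all four hold at every gauge coupling.

**A.** In the DJBT gauge there is a $\Psi\in\mathcal A$ with $\langle s\Psi\rangle=1$ in every vacuum. Both $s$ and $\bar s$ are broken in every vacuum.

**B.** In the modified MA gauge, for each $v\in\mathfrak h$ there are explicit $\Psi,\Psi'\in\mathcal A$ such that, in every vacuum,

$$
\langle v\cdot[C,\bar C]\rangle=\langle\bar s\Psi\rangle+\langle s\Psi'\rangle .
$$

A nonzero condensate thus breaks $s$ or $\bar s$. In a vacuum selected by a source for the condensate, it breaks both.

**C.** Whenever $s$ or $\bar s$ is broken, a correlation function of $H$-invariant fermionic operators decays no faster than the inverse cube of the distance.

**D.** For sufficiently large $\xi$, the modified MA gauge has vacua with unbroken $s$ and $\bar s$, no condensate, and exponentially decaying fermionic correlations.

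Statement B is the main result. It excludes the condensed vacuum with intact BRST and anti-BRST symmetry considered in [6, 8].

## 2 BRST exactness modulo the anti-ghost equation

Neuberger [12] switched off the gauge condition on the whole lattice by a BRST exact deformation. We switch it off at finitely many sites, integrate only over the anti-ghosts there, and keep the exact remainder as an operator. Geometrically this is the Mathai–Quillen transgression [17]. The derivation below does not rely on that theory.

Fix a finite set $\Lambda$ of sites, and let $\Theta$ be the product of all components of $\bar C_x$, $x\in\Lambda$, in a fixed order. Define $I[Y]$ by integrating $Y$ over the $B_x$, $x\in\Lambda$, and taking the coefficient of $\Theta$, with $\Theta$ written on the right. The normalization is $\int dB\,e^{\xi B^2/2}=1$. Our integrands will be Gaussian in these $B_x$ and will contain no anti-ghosts or auxiliary fields outside $\Lambda$. Then $I[Y]$ depends only on $U$ and $C$.

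We may integrate over $b$ instead of $B$, since they differ by a nilpotent shift. The terms $b\cdot\partial/\partial\bar C$ and $-[X,\bar C]\cdot\partial/\partial b$ of $s$ are total derivatives. Therefore

$$
I[sY]=s\,I[Y]. \tag{2.1}
$$

Now introduce

$$
L^t=\sum_{x\in\Lambda}s\Big\{\bar C_x\cdot\Big(tF_x-\frac\xi2B_x\Big)\Big\},\qquad E_t=I\big[e^{-L^t}\big].
$$

The expression in braces is $H$ invariant, so $sL^t=0$. It follows that $\partial_te^{-L^t}=-s\big(\sum_{x\in\Lambda}\bar C_x\cdot F_x\,e^{-L^t}\big)$. Using (2.1) and integrating over $t$, we obtain

$$
E_1-E_0=s\tau,\qquad \tau:=-\int_0^1dt\;I\Big[\sum_{x\in\Lambda}\bar C_x\cdot F_x\,e^{-L^t}\Big]. \tag{2.2}
$$

At $t=0$ the sites decouple. Each term of $q$ has two ghosts and two anti-ghosts, so saturating the $n$ anti-ghosts at a site also saturates the $n$ ghosts there. Defining the number $c$ by $\int d\bar C\,e^{-q/2}=c\,C^1\cdots C^n$, we have

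$$
E_0=\pm\prod_{x\in\Lambda}\big(c\,\xi^{n/2}\,C^1_x\cdots C^n_x\big). \tag{2.3}
$$

Let $O\in\mathcal A$ be even, independent of the anti-ghosts, and closed: $sO=0$. Define

$$
\Psi_O:=\exp\Big(\sum_{x\in\Lambda}\frac{F_x^2}{2\xi}\Big)\,O\,\tau\,\Theta . \tag{2.4}
$$

This operator is local and has smooth coefficients. It is $H$ invariant, because the connected group $H$ acts on $\mathfrak m$ with determinant one. Hence $\Psi_O\in\mathcal A$.

The factor $\Theta$ annihilates every ghost term of $L^1$, and the exponential in (2.4) cancels the result of the $B$ integration. Thus $I[e^{-L^1}\Psi_O]=O\tau$. By (2.1) and (2.2),

$$
I\big[e^{-L^1}s\Psi_O\big]=s\,I\big[e^{-L^1}\Psi_O\big]=s(O\tau)=O\,(E_1-E_0).
$$

Since $s\Psi_O$ is at most linear in $B$, the $B$ integration on the left replaces $B$ by $F/\xi$. Subtracting this equation from $I[e^{-L^1}O]=OE_1$ gives

$$
\int\prod_{x\in\Lambda}d\bar C_x\;e^{-\sum_{x\in\Lambda}\mathcal L_x}\,\big(O-s\Psi_O\big)=O\,E_0 . \tag{2.5}
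$$

By property 2, the rest of the action does not contain these anti-ghosts. We arrive at the basic identity:

$$
O\,E_0=0\quad\Longrightarrow\quad O\simeq s\Psi_O . \tag{2.6}
$$

It involves no approximation and no information about the fields far from $\Lambda$.

## 3 The Delbourgo–Jarvis and Baulieu–Thierry-Mieg gauge

For $H=\{1\}$ the Jacobi identity gives $q=\frac18\,Y\cdot[\bar C,\bar C]$ with $Y=[C,C]$. The anti-ghost integral of $e^{-q/2}$ is zero for odd $n$, and is proportional to the Pfaffian of $\mathrm{ad}\,Y$ for even $n$. This Pfaffian vanishes identically as a polynomial in $Y$, since $(\mathrm{ad}\,Y)Y=0$. Hence $c=0$ and $E_0=0$, which is the zero found in [12, 13].

We may therefore apply (2.6) to $O=1$, with $\Lambda$ a single site. Applying $\kappa$ to the result gives a second relation:

$$
1\simeq s\Psi_1,\qquad 1\simeq\bar s(\kappa\Psi_1). \tag{3.1}
$$

This proves A. No ghost condensate is needed for the breakdown.

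The finite-volume zero alone leaves open whether an invariant theory could be recovered in infinite volume. One might use special boundary conditions, or introduce a Curci–Ferrari mass [13] and remove it after the volume limit. Equation (3.1) rules out all such procedures. Either the expectation values fail to converge, or their limit breaks both symmetries. We do not claim that the limit exists.

We now derive the Nambu–Goldstone theorem in a form that needs no positivity. The argument applies to any $H$. Write $s=\sum_xs_x$, where $s_x$ contains the gauge transformation by $C_x$ and the variations of $C_x$ and $\bar C_x$. Each $s_x$ preserves the integration measure, by invariance of the Haar measure and antisymmetry of the structure constants. Also $s_xS_{YM}=0$.

Let $\Lambda=\{-R,\dots,R\}^4$ contain the support of $O\in\mathcal A$, and put $s_\Lambda=\sum_{x\in\Lambda}s_x$. From $\int d\mu_\Lambda\,s_\Lambda(e^{-S}O)=0$ we get $sO\simeq(s_\Lambda S)\,O$. Because $s\mathcal L_y=0$ for each $y$,

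$$
s_\Lambda S=\sum_{x\in\Lambda,\;y\notin\Lambda}j_{xy},\qquad j_{xy}:=s_x\mathcal L_y-s_y\mathcal L_x .
$$

The BRST current $j_{xy}\in\mathcal A$ vanishes unless $x$ and $y$ are neighbours. There are $8(2R+1)^3$ links leaving $\Lambda$. Thus, in every vacuum,

$$
\langle sO\rangle=\sum_{x\in\Lambda,\;y\notin\Lambda}\langle j_{xy}O\rangle,\qquad
\max_{x\in\Lambda,\;y\notin\Lambda}\big|\langle j_{xy}O\rangle\big|\ \ge\ \frac{|\langle sO\rangle|}{8(2R+1)^3}. \tag{3.2}
$$

Conjugation by $\kappa$ gives the same bound for $\bar s$. This proves C, and it is the sense in which we speak of a massless Nambu–Goldstone fermion. In particular, no vacuum of the DJBT gauge has a mass gap in the ghost sector.

## 4 The modified MA gauge

### 4.1 The condensate as an order parameter

Let $H$ be a maximal torus and $v\in\mathfrak h$. The operator $O=v\cdot X_x$ is even, $H$ invariant and closed. Take $\Lambda=\{x\}$. By (2.3), $E_0$ already contains every component of $C_x$, so $OE_0=0$. With $\Psi:=\Psi_O$, the identity (2.6) reads

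$$
\tfrac12\,v\cdot[C_x,C_x]\simeq s\Psi . \tag{4.1}
$$

The maps $\delta$ and $\kappa$ preserve null operators. We apply them to (4.1), using $\delta s=s\delta+\bar s$ and writing $\Psi':=\delta\Psi$:

$$
v\cdot[C_x,\bar C_x]\simeq\bar s\Psi+s\Psi',\qquad \tfrac12\,v\cdot[\bar C_x,\bar C_x]\simeq\bar s(\kappa\Psi). \tag{4.2}
$$

Therefore all three condensates

$$
\langle f^{iab}C^aC^b\rangle,\qquad\langle f^{iab}C^a\bar C^b\rangle,\qquad\langle f^{iab}\bar C^a\bar C^b\rangle
$$

vanish in every vacuum invariant under $s$ and $\bar s$. The first vanishes as soon as $s$ is unbroken. More generally, every even closed operator $O(U,C)\in\mathcal A$ of positive ghost number then has zero expectation value. To see this, let $\Lambda$ contain all sites whose ghosts occur in $O$.

One might hope to keep $s$ in the vacuum of ghost number zero and give up only $\bar s$. A discrete symmetry prevents this. Take the standard $w$, and let $\sigma$ be charge conjugation, that is, an involutive automorphism of $G$ with $\sigma(h)=h^{-1}$ on $H$. For $SU(N)$ it is complex conjugation. Acting on all fields, $\sigma$ preserves $S$ and the measure, and it commutes with $s$ and $\bar s$.

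Each of $\sigma$ and $\kappa$ reverses the sign of $v\cdot[C,\bar C]$. Hence $\kappa\sigma$ is an exact symmetry of a periodic box with the source $J\sum_xv\cdot[C_x,\bar C_x]$. Any vacuum obtained from such boxes inherits this symmetry, and so

$$
\langle sO\rangle=\langle\bar s\,(\kappa\sigma O)\rangle\qquad\text{for all }O\in\mathcal A . \tag{4.3}
$$

In such a vacuum $s$ is broken if and only if $\bar s$ is. Together with (4.2), this proves B.

By (3.2), the condensed vacuum contains a Nambu–Goldstone fermion. It cannot be a diagonal ghost, the candidate in [8], since the theory has none. It is a neutral composite of off-diagonal ghosts and gauge fields.

### 4.2 The case $G=SU(2)$

Here all operators can be written in closed form. Use an orthonormal basis with $[T_A,T_B]=\epsilon_{ABD}T_D$ and $\mathfrak h=\mathbb RT_3$, and put $r=F_x^2/2\xi$. Then $X=C^1C^2T_3$ and $q=2C^1C^2\bar C^1\bar C^2$. With $\Theta=\bar C^1\bar C^2$,

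$$
E_t=-e^{-t^2r}\big(t^2\,sF^1\,sF^2+\xi\,C^1C^2\big),\qquad \tau=-\frac{1-e^{-r}}{2r}\,\epsilon^{ab}F^a\,sF^b .
$$

Equation (2.2) can be checked directly from $s^2F^a=C^1C^2\,\epsilon^{ab}F^b$. For $v=T_3$ we find

$$
\Psi=-\frac{e^r-1}{2r}\;C^1C^2\bar C^1\bar C^2\;\epsilon^{ab}F^a\,sF^b , \tag{4.4}
$$

and $\Psi'$ is the same expression with $\bar sF^b$ in place of $sF^b$. One has $\kappa\sigma\Psi'=\Psi$. In the vacuum selected by the source, (4.2) and (4.3) therefore give

$$
\langle s\Psi'\rangle=\langle\bar s\Psi\rangle=\tfrac12\,\langle\epsilon^{ab}C^a\bar C^b\rangle . \tag{4.5}
$$

The analysis of [8] tested the symmetry through the expectation value of the auxiliary field. Equation (4.5) shows that the symmetry is broken by the condensate whatever that expectation value is.

### 4.3 Unbroken vacua at large $\xi$

We now prove D. A formal expansion in $1/\xi$ was used in [16] for $SU(2)$ at zero gauge coupling. We need convergence uniformly in the gauge field, and we obtain it by the standard inductive form of the cluster expansion [18].

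Consider a periodic box with a source $J\sum_x\Phi_x$, where $\Phi_x$ is a fixed real $H$-invariant bilinear in $C_x,\bar C_x$. For fixed $U$, replace $U$ by its gauge transform $U^g$ in the gauge fixing term and in the observable. Integrate over $g$ and the ghosts, and denote the partition function and expectation value by $Z(U,J)$ and $\langle\cdot\rangle_{U,J}$. The full expectation value $\langle\cdot\rangle_J$ is the average of $\langle\cdot\rangle_{U,J}$ with weight $e^{-S_{YM}(U)}Z(U,J)$.

Rescale both ghosts by $\xi^{-1/4}$ and put $J'=J/\sqrt\xi$. The action at $x$ becomes

$$
\tfrac12q_x+J'\Phi_x+P_x,\qquad P_x=\frac{F_x^2}{2\xi}-\xi^{-1/2}\sum_y\bar C_x\cdot M_{xy}C_y .
$$

Let $\|Y\|$ be the sum of the sup norms of the coefficients of the ghost monomials in $Y$. This norm is submultiplicative. The function $f_x=e^{-P_x}-1$ is even and depends only on the nine sites of the *star* of $x$, meaning $x$ and its neighbours. It obeys $\|f_x\|\le\varepsilon$, where $\varepsilon=O(\xi^{-1/2})$ uniformly in $U$.

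Let $\nu$ be the normalized product functional with weight $e^{-q_x/2-J'\Phi_x}$ at each site. At $J'=0$ the single-site integral is $\pm c$, which is nonzero by (5.1) below. So for complex $J'$ in a small disc, $|\nu(Y)|\le K^p\|Y\|$ whenever $Y$ depends on $p$ sites, with a constant $K\ge1$ depending only on $G$. The functional $\nu$ vanishes on odd operators and factorizes over disjoint supports.

Call two distinct sites *adjacent* if their stars meet. Each site has at most 40 adjacent sites, so it lies in at most $(40e)^k$ connected sets of $k$ sites. Choose $\xi$ so large that

$$
\rho:=40e\cdot2^{41}K^9\varepsilon\le\tfrac14 .
$$

For a set $A$ of sites put $Z_A=\nu\big(\prod_{x\in A}(1+f_x)\big)$. We claim that $Z_A\ne0$ and

$$
\big|Z_A/Z_{A\setminus x}-1\big|\le\tfrac12\qquad(x\in A). \tag{4.6}
$$

Expand the product and separate the connected component $\Gamma$ containing $x$. This gives

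$$
Z_A-Z_{A\setminus x}=\sum_{\Gamma}\nu(f_\Gamma)\,Z_{A\setminus\bar\Gamma},\qquad f_\Gamma=\prod_{y\in\Gamma}f_y ,
$$

where $\bar\Gamma$ consists of $\Gamma$ and its adjacent sites. If (4.6) holds for smaller sets, then $|Z_{A\setminus\bar\Gamma}|\le2^{41|\Gamma|}|Z_{A\setminus x}|$. The left side of (4.6) is then at most $\sum_{k\ge1}\rho^k\le\frac13$, which completes the induction.

For real $J$ the ratios in (4.6) are real and hence positive. So $Z(U,J)$ is nonzero with a sign independent of $U$, and the average over $U$ is taken with a probability measure. It suffices to bound $\langle\cdot\rangle_{U,J}$ uniformly in $U$.

Let $O$ depend on $p$ sites, and let $D$ be the set of sites whose stars meet them, so that $|D|\le9p$. The same expansion gives

$$
\langle O\rangle_{U,J}=\sum_\Gamma\nu(Of_\Gamma)\,\frac{Z_{\mathrm{box}\setminus(\bar\Gamma\cup D)}}{Z_{\mathrm{box}}}, \tag{4.7}
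$$

summed over the sets $\Gamma$ all of whose components meet $D$. Even with an extra factor $2^{|\Gamma|}$, the absolute values of the terms add up to at most

$$
\|O\|\,K^p\,2^{|D|}\Big(1+\sum_{k\ge1}(2\rho)^k\Big)^{|D|}\le\|O\|\,\big(4^9K\big)^p . \tag{4.8}
$$

Thus $\langle O\rangle_{U,J}$ is analytic in a fixed disc around $J=0$, with a bound independent of $U$ and of the volume. Cauchy's estimate gives $|\langle O\rangle_{U,J}-\langle O\rangle_{U,0}|\le K_O|J|$ on a smaller disc, with $K_O$ equally uniform.

At $J=0$ the integral over $g$ and the ghosts is exactly invariant under $s$ and $\bar s$, acting by $sg_x=g_xC_x$ and $\bar sg_x=g_x\bar C_x$. It is also invariant under $SL(2,\mathbb R)$. Hence $\langle sO\rangle_J$, $\langle\bar sO\rangle_J$ and the three condensates are $O(|J|)$, uniformly in the volume and the gauge coupling.

Finally let $O=O_1O_2$, where both factors are odd and their supports are a lattice distance $\ell>0$ apart. A term of (4.7) vanishes unless the stars of $\Gamma$ join the two supports, and this requires $|\Gamma|\ge\ell/2$. The spare factor in (4.8) gives $|\langle O_1O_2\rangle_J|\le\mathrm{const}\cdot2^{-\ell/2}$.

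The bound (4.8) and a diagonal argument provide convergent subsequences as the volume tends to infinity and then $J\to0$. Every such limit is a vacuum with the properties stated in D.

### 4.4 The continuum theory

The results above are theorems at fixed lattice spacing. An independent argument leads to the same exclusion in the continuum. It is conditional on the three assumptions listed below, and it adapts the chiral ring reasoning of supersymmetric gauge theory [19].

Let $a_\mu$ be the diagonal gauge field. The operator $\mathcal K_\mu=sa_\mu=[A_\mu,C]_{\mathfrak h}$ is $H$ invariant, and the algebra gives $s\mathcal K_\mu=\partial_\mu X$ and $sX=0$. Assume that

1. these two relations hold for the renormalized operators at separated points;
2. the vacuum is translation invariant and the correlation functions of $X$ cluster;
3. the operator product expansion in the fields $A,C,\bar C$ holds, conserves ghost number, and scales canonically up to logarithms.

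Suppose that $s$ is unbroken, and consider

$$
\mathcal G=\langle v\cdot X(x_1)\cdots v\cdot X(x_k)\rangle,\qquad k=n/2+1 .
$$

By the first assumption, every derivative of $\mathcal G$ is the expectation value of a BRST variation. So $\mathcal G$ is constant, and clustering gives $\mathcal G=\langle v\cdot X\rangle^k$.

Now scale all points to the origin by a factor $\lambda$. The product has ghost number $n+2$ and dimension $n+2$. There are only $n$ anticommuting components of $C$, so every nonzero local monomial of this ghost number has at least two differentiated ghosts. Its dimension is at least $n+4$. Hence $\mathcal G=O(\lambda^2)$ up to logarithms, and $\langle v\cdot X\rangle=0$.

If $\bar s$ is unbroken too, we can repeat the argument with $s+u\bar s$ and $C+u\bar C$ for every real $u$. All three condensates then vanish.

## 5 Comments on the Gribov problem and the Witten index

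The difference between the two gauges comes entirely from the number $c$, which counts Gribov copies [20] with signs. To evaluate it, replace the links in section 2 by one variable $g\in G$ with $sg=gC$. The $H$-invariant functions of $g$ and $C$ are the differential forms on $G/H$, and $s$ is the exterior derivative. Equation (2.2) holds for any vector field $F$ on $G/H$, and with any upper limit for $t$. So $\int_{G/H}E_t$ is independent of $t$.

Choose $F$ with nondegenerate zeros and let $t\to\infty$. The factor $e^{-t^2F^2/2\xi}$ localizes the integral at the zeros. In the variables $tF$, only the term $\pm t^n\,sF^1\cdots sF^n$ survives. Each zero contributes $(2\pi\xi)^{n/2}$ times its index, up to a common sign. The Poincaré–Hopf theorem and (2.3) give

$$
|c|\;\mathrm{vol}(G/H)=(2\pi)^{n/2}\,|\chi(G/H)| . \tag{5.1}
$$

By the Hopf–Samelson theorem [21], $\chi(G/H)$ is the ratio of the orders of the Weyl groups of $G$ and $H$ if their ranks agree, and is zero otherwise. Thus $c\ne0$ in the MA gauge, as used in section 4.3. Statement A extends to every $H$ of lower rank than $G$. The cancellation among Gribov copies is therefore a local obstruction, which no infinite-volume limit can remove.

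On a periodic lattice with $\mathcal V$ sites, take $\Lambda$ to be the whole lattice in (2.2). The term $s\tau$ integrates to zero, so the partition function is $\pm(c\,\xi^{n/2})^{\mathcal V}Z_{YM}$. This is the invariance theorem of [14, 15]. With the normalization (5.1), the Witten index of the gauge fixing sector is $\chi(G/H)^{\mathcal V}$, which is $(N!)^{\mathcal V}$ for $SU(N)$ in the MA gauge.

Equation (2.5) also gives an infinite-volume version of that theorem. Let $O(U)$ be gauge invariant, and suppose that $\int e^{-S_{YM}}O$ vanishes identically when the integral runs over some finite set of links. Let $\Lambda$ contain the endpoints of those links. No $\mathcal L_y$ with $y\notin\Lambda$ depends on them, so integrating (2.5) over them shows that $O\simeq s\Psi_O$. Hence, on gauge invariant operators, every BRST invariant vacuum satisfies the Gibbs condition of the unfixed theory. A phase of the kind proposed in [16] must therefore either satisfy that condition or break the equivariant BRST symmetry.

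It was suggested in [8] that a nonzero Witten index excludes BRST breaking, and that this in turn forbids the off-diagonal condensate. Statement B proves the second implication, in the form given there, for all couplings. Statement D establishes the absence of breaking for large $\xi$. For small $\xi$, the index at zero source does not control the limit in which the source is removed last, and we have not determined whether a condensate forms. If it does, as the calculations of [6, 7, 10] predict, then the vacuum selected by its source breaks both the BRST and the anti-BRST symmetry.
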